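# A short proof of the torsoid theorem for finite and infinite matching covered graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowler, Gut, Hatzel, Kawarabayashi, Muzi and Reich introduced torsoids as canonical representatives of the bricks and braces of a possibly infinite matching covered graph. They determined how many torsos of a tight cut decomposition belong to each torsoid. We give a short, self-contained proof of their theorem. We represent a torsoid by a set of vertices that no tight set meets in exactly two elements. Its torsos are then the medians of the triples in this set, and a double count gives their number.

## 1. Introduction

### Definitions

We use the setting of [1]. Let $G=(V,E)$ be a connected graph of any cardinality with a fixed perfect matching $M_0$. A *matching* will mean a perfect matching $M$ with $M\triangle M_0$ finite. We assume that $G$ is *matching covered*: every edge lies in a matching. Write $\overline X=V\setminus X$, and let $\partial X$ be the set of edges between $X$ and $\overline X$. Cycles are finite.

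A set $X$ and its cut $\partial X$ are *tight* if every matching has exactly one edge in $\partial X$. They are *trivial* if $X$ or $\overline X$ is a singleton. A matching covered graph whose tight sets are all trivial is a *BoB* (brick or brace).

A *tight partition* $\mathcal P$ is a partition of $V$ into tight sets. Its *collapse* $G/\mathcal P$ is the simple graph obtained by contracting each part. It is matching covered with respect to the perfect matching induced by $M_0$.

Two sets $X,Y$, and their cuts, are *nested* if one of $X\cap Y$, $X\setminus Y$, $Y\setminus X$, $\overline{X\cup Y}$ is empty. Let $\mathcal C$ be a maximal family of pairwise nested tight cuts. A *torso* of $\mathcal C$ is a collapse $G/\mathcal S$ that is a BoB, where $|\mathcal S|\ge4$ and $\partial X\in\mathcal C$ for all $X\in\mathcal S$. We identify the torso with the partition $\mathcal S$.

A set $S$ is *passable* for $X$ if $X\cup S$ and $X\setminus S$ are tight. A *torsoid* is a pair $(H,\varepsilon)$ with the following properties.

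* **(T1)** $H$ is a matching covered graph on at least four vertices that is a BoB or a cycle.
* **(T2)** The vertices of $H$ are tight sets of $G$.
* **(T3)** $\varepsilon$ assigns a subset of $V$, possibly empty, to each edge of $H$.
* **(T4)** The sets $v\in V(H)$ and $\varepsilon(e)$, $e\in E(H)$, are pairwise disjoint and cover $V$.
* **(T5)** If $vw\in E(H)$, then $G$ has an edge from $v\cup\varepsilon(vw)$ to $w$, and $\varepsilon(vw)$ is the largest subset of $v\cup\varepsilon(vw)\cup w$ that is passable for both $v$ and $w$.
* **(T6)** If $v\neq w$ and $vw\notin E(H)$, then $G$ has no edge from $v$ to $w$.
* **(T7)** If $H$ is a cycle and $v$ has neighbours $u,w$, then $\varepsilon(uv)\cup v\cup\varepsilon(vw)$ has no partition into tight sets $X_1,X_2,X_3$ such that $u\cup X_1\cup X_2$ and $X_2\cup X_3\cup w$ are both tight.

For infinite $H$, (T1) needs a reference matching. As in the arguments of [1], this is the one inherited from $G$: it contains $vw$ if $M_0$ has an edge from $v$ to $\varepsilon(vw)\cup w$.

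The torsoid is *cyclic* if $H$ is a cycle. A torso *cleaves* the torsoid if each of its parts contains a vertex of $H$.

**Theorem 1** ([1, Section 7]). *Let $\mathcal C$ be a maximal family of nested tight cuts in $G$.*

*(a) Every torso of $\mathcal C$ cleaves exactly one torsoid.*

*(b) A noncyclic torsoid $(H,\varepsilon)$ is cleaved by exactly one torso of $\mathcal C$. This torso is isomorphic to $H$, and so is not a $C_4$.*

*(c) A cyclic torsoid with $n$ vertices is cleaved by exactly $n/2-1$ torsos of $\mathcal C$. Each of them is a $C_4$.*

### Previous work

Lovász [6] proved that for finite $G$ the list of isomorphism types of torsos does not depend on $\mathcal C$. Theorem 1, due to Bowler et al. [1], makes this result canonical and extends it to infinite graphs. In the bipartite case it describes the decomposition of strongly connected digraphs along directed 1-separations.

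The only proof I know is the original one, which is developed through about fifty auxiliary statements. The later paper of Bowler, Reich and Tao [2] quotes the theorem from [1].

### What is new

The contribution is a simpler proof, at full strength and from the definitions. It rests on three points.

1. **Frames.** Pick one vertex of $G$ from each vertex of a torsoid. No tight set contains exactly two of the chosen vertices, and the chosen set determines the torsoid. The first property mentions no partition, so it needs no checking when the partition changes.
2. **Three points suffice.** If a partition collapses to a BoB or a cycle, and three of its parts meet a frame, then all its parts do (Lemma 9). This one lemma serves all three parts of Theorem 1.
3. **Medians.** Any three vertices are separated by exactly one torso of $\mathcal C$, so torsos can be counted by counting triples.

This makes the following steps of [1] unnecessary:

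* the theory of correspondences between partitions;
* the case analysis and induction showing that correspondences preserve maximal cycles;
* the classification of tight cuts by where they reside, with its special cases $K_4$ and $C_4$;
* the construction of maximal residents and of a maximal nested family in $H$;
* the inductions proving uniqueness in (a) and the count in (c).

Section 6 recovers the correspondence theorem and the classification of tight cuts in a few lines each.

Several ingredients are inherited, although all are proved here. The facts in Section 2 appear in [1], and uncrossing goes back to [5, 6]. Our flaps are one-sided versions of the passable sets of [1]. Lemmas 4–7 and the construction in Proposition 11 have counterparts there. Lemma 10 is the usual median of three leaves of a tree, in the form of a splitting star [4]. Frames are similar in spirit to the inseparable vertex sets of [3].

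## 2. Standard facts about tight sets

For disjoint $A,B\subseteq V$, let $[A,B]$ be the function that assigns to each matching its number of $A$–$B$ edges. Put $d(A)=[A,\overline A]$. Equations and inequalities between these functions are pointwise. Thus $A$ is tight if and only if $d(A)=1$, and $[A,B]=0$ if and only if $G$ has no $A$–$B$ edge.

Two matchings differ on finitely many cycles, and each cycle meets $\partial A$ in an even number of edges. So if one value of $d(A)$ is finite, then all are finite and have the same parity. We then call $A$ *even* or *odd* accordingly. The sets that have a parity form a Boolean algebra. Parity is additive under symmetric difference, since $\partial(A\triangle B)=\partial A\triangle\partial B$. Tight sets are odd and $V$ is even.

If $X$ is tight and $S\subseteq X$, then $d(X\setminus S)=1-[S,\overline X]+[S,X\setminus S]$. Hence
$$X\setminus S\text{ is tight}\iff [S,X\setminus S]=[S,\overline X].\tag{1}$$

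**Lemma 2.**

*(a) If $\emptyset\ne X\ne V$ and $d(X)\le1$, then $X$ is tight.*

*(b) The union of a nonempty upward directed family of tight sets is tight or equals $V$.*

*(c) Tight sets induce connected subgraphs.*

*(d) Let $X,Y$ be tight. If $X\cap Y$ is odd, then $X\cap Y$ and $X\cup Y$ are tight, and no edge joins $X\setminus Y$ to $Y\setminus X$. If $X\cap Y$ is even, then $X\setminus Y$ is tight, and no edge joins $X\cap Y$ to $\overline{X\cup Y}$.*

*(e) Let $X$ be tight, and let $S$ be a union of pairwise disjoint sets $S_i$. If $S\subseteq X$ and every $X\setminus S_i$ is tight, then $X\setminus S$ is tight. If $S\subseteq\overline X$ and every $X\cup S_i$ is tight, then $X\cup S$ is tight.*

*Proof.* (a) As $G$ is connected, some matching meets $\partial X$. So $X$ is odd, and $d(X)=1$.

(b) Two edges leaving the union both leave a single member of the family, so they lie in no common matching. Apply (a).

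(c) Suppose a tight set splits into nonempty sets $A,B$ with no edge between them. Then $d(A)+d(B)=1$, yet both sets are tight by (a).

(d) If $X\cap Y$ is odd, then so is $X\cup Y$. The claims follow from
$$2=d(X)+d(Y)=d(X\cap Y)+d(X\cup Y)+2[X\setminus Y,\,Y\setminus X].$$
If $X\cap Y$ is even, apply this to $X$ and $\overline Y$.

(e) Let $S\subseteq X$. Each $S_i$ is even, so $X\setminus S_i$ and $X\setminus S_j$ have odd intersection. By (d), no edge joins $S_i$ to $S_j$ for $i\ne j$. Thus (1) gives $[S_i,X\setminus S]=[S_i,\overline X]$. Sum over $i$ and apply (1) again. The second claim follows by taking complements. ∎

For a tight partition $\mathcal P$ and a tight set $X$, put
$$X_{\mathcal P}=\{P\in\mathcal P: X\cap P\text{ is odd}\}.$$
Note that $(\overline X)_{\mathcal P}=\mathcal P\setminus X_{\mathcal P}$.

**Lemma 3.** *A set $I\subseteq\mathcal P$ is tight in $G/\mathcal P$ if and only if $\bigcup I$ is tight in $G$. If $X$ is tight in $G$, then $X_{\mathcal P}$ is tight in $G/\mathcal P$, and in particular nonempty.*

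*Proof.* For the first claim it suffices to show that each matching $N$ of $G/\mathcal P$ is induced by one of $G$. For each $PQ\in N$, choose a matching of $G$ with a $P$–$Q$ edge. We can choose $M_0$ for all but finitely many $PQ$. The matching chosen for $PQ$ has no edge leaving $P\cup Q$. The restrictions to the sets $P\cup Q$ therefore combine to a matching that induces $N$.

For the second claim, delete from $X$ all sets $X\cap P$ with $P\notin X_{\mathcal P}$. Then add all sets $P\setminus X$ with $P\in X_{\mathcal P}$. Both steps preserve tightness by Lemma 2(d,e), and the result is $\bigcup X_{\mathcal P}$. ∎

Call a tight partition *basic* if it has at least four parts and its collapse is a BoB or a cycle. Call it *cyclic* if its collapse is a cycle.

We will use two simple observations. The tight sets of an even cycle are its intervals of odd size. In a collapse with at least three vertices, every vertex has at least two neighbours, because the complement of each part is connected by Lemma 2(c).

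## 3. Flaps, frames and medians

Throughout this section $\mathcal P$ is a basic partition.

Let $P,Q\in\mathcal P$ be distinct. A *flap of $P$ towards $Q$* is a set $S\subseteq P$ such that $P\setminus S$ is tight and every edge from $S$ to $\overline P$ ends in $Q$. Flaps are even, and $\emptyset$ is a flap. Applying (1) first to $P$ and then to $\overline Q$ gives
$$[S,P\setminus S]=[S,Q],\qquad Q\cup S\text{ is tight}.\tag{2}$$
In particular $d(S)\le2[P,Q]$, so $S$ is empty unless $P$ and $Q$ are adjacent.

**Lemma 4.** *The union $F_{PQ}$ of all flaps of $P$ towards $Q$ is a flap of $P$ towards $Q$.*

*Proof.* Since $P$ has a neighbour other than $Q$, some matching has no $P$–$Q$ edge. This matching has no edge leaving any of these flaps, so every union of them is even.

For two such flaps $S,S'$, the set $(P\setminus S)\cap(P\setminus S')$ is therefore odd, and hence tight. So $S\cup S'$ is a flap, and the tight sets $\overline P\cup S$ form a directed family. Their union $\overline P\cup F_{PQ}$ is odd, so it is not $V$. By Lemma 2(b) it is tight, and so is its complement $P\setminus F_{PQ}$. ∎

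Define
$$P^-=P\setminus\bigcup_{Q\ne P}F_{PQ},\qquad P^+=P\cup\bigcup_{Q\ne P}F_{QP}.$$
The set $P^+$ is tight by (2) and Lemma 2(e). We call $P^-$ the *core* of $P$. It consists of the vertices that lie in no $Q^+$ with $Q\ne P$. A basic partition is *rigid* if all its cores are nonempty.

**Lemma 5.** *Let $S,S'$ be flaps of $P$ towards distinct parts $Q,Q'$, with $S\cap S'\neq\emptyset$. Then $S\cap S'$ is tight, $S\cup S'=P$, and $\mathcal P$ is cyclic. Replacing $P$ by $P\setminus S'$, $S\cap S'$, $P\setminus S$ gives another cyclic partition.*

*Proof.* No edge joins $S\cap S'$ to $\overline P$, as it would have to end in both $Q$ and $Q'$. Hence
$$d(S\cap S')\le[S,P\setminus S]+[S',P\setminus S']=[S,Q]+[S',Q']\le d(P)=1.$$
By Lemma 2(a), $S\cap S'$ is tight, so equality holds throughout. Equality in the first inequality shows that no edge joins $S\setminus S'$ to $S'\setminus S$. Equality in the second shows that every edge leaving $P$ joins $S\setminus S'$ to $Q$ or joins $S'\setminus S$ to $Q'$.

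The set $Z=P\setminus(S\cup S')$ is even and has no edge to $\overline P$. Thus $d(Z)\le[S,P\setminus S]+[S',P\setminus S']=1$, and Lemma 2(a) forces $Z=\emptyset$.

The only neighbours of $P$ are $Q$ and $Q'$, so $d(Q\cup P\cup Q')=1-2[Q,Q']$. Hence $Q$ and $Q'$ are nonadjacent and $\{Q,P,Q'\}$ is tight. If $G/\mathcal P$ is a BoB, it therefore has four vertices, and having minimum degree at least two it is a $C_4$. So $\mathcal P$ is cyclic in every case.

The three new parts are tight. By the first paragraph, the new collapse is a spanning subgraph of the cycle obtained by replacing $P$ with the path $S\setminus S'$, $S\cap S'$, $S'\setminus S$. Having minimum degree at least two, it is that cycle. ∎

**Lemma 6.** *If $\mathcal P$ is rigid, then the sets $F_{PQ}$ are pairwise disjoint and the cores are tight. Otherwise $\mathcal P$ is cyclic and has a proper cyclic refinement. Every basic partition has a rigid refinement.*

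*Proof.* If the sets $F_{PQ}$ are pairwise disjoint, then the cores are tight by Lemma 2(e), so $\mathcal P$ is rigid. If they are not, Lemma 5 applies and some core is empty. This proves the first two claims.

For the last claim we may assume that $\mathcal P$ is cyclic. Choose matchings $M,M'$ that induce the two perfect matchings of $G/\mathcal P$. For any cyclic refinement $\mathcal Q$, they induce distinct, and hence disjoint, perfect matchings of $G/\mathcal Q$. So $|\mathcal Q|\le|M\triangle M'|<\infty$. A cyclic refinement with the most parts is rigid. ∎

**Lemma 7.** *If $X$ is tight and $X_{\mathcal P}$ omits at least two parts, then $X\subseteq\bigcup_{Q\in X_{\mathcal P}}Q^+$.*

*Proof.* Let $P\notin X_{\mathcal P}$. For any other part $P'\notin X_{\mathcal P}$, the set $X\setminus P'$ is tight and meets $P$ in the even set $X\cap P$. By Lemma 2(d), no edge joins $X\cap P$ to $P'$.

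By Lemma 3, $X_{\mathcal P}$ is a singleton, or an interval of a cycle that omits at least two vertices. Either way, $P$ has at most one neighbour in $X_{\mathcal P}$. As $P\setminus X$ is tight, $X\cap P$ is a flap of $P$ towards some $Q\in X_{\mathcal P}$. ∎

A *transversal* of $\mathcal P$ is a set $R=\{r_P:P\in\mathcal P\}$ with $r_P\in P$. It is a **frame** of $\mathcal P$ if no tight set of $G$ contains exactly two vertices of $R$.

**Lemma 8.** *For a transversal $R$ of $\mathcal P$, the following are equivalent.*

*(i) $R$ is a frame.*

*(ii) $r_P\in P^-$ for every $P$. Equivalently, $P^+\cap R=\{r_P\}$ for every $P$.*

*(iii) Every tight set $X$ with $\emptyset\ne X\cap R\ne R$ satisfies $X_{\mathcal P}=\{P:r_P\in X\}$.*

*In particular, $\mathcal P$ has a frame if and only if it is rigid.*

*Proof.* (i)⇒(ii). If $r_P\in F_{PQ}$, then the tight set $Q\cup F_{PQ}$ meets $R$ in $\{r_P,r_Q\}$.

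(ii)⇒(iii). Put $J=\{P:r_P\in X\}$. By complementing $X$ if necessary, assume that $X_{\mathcal P}$ omits at least two parts. Lemma 7 gives $\emptyset\neq J\subseteq X_{\mathcal P}$. If $|X_{\mathcal P}|=1$, we are done. Otherwise Lemma 7 also applies to $\overline X$ and gives the reverse inclusion.

(iii)⇒(i). The set $X_{\mathcal P}$ is tight by Lemma 3, so it cannot have exactly two elements. ∎

The next lemma is the main step.

**Lemma 9.** *Let $R$ be a frame of $\mathcal P$, and let $\mathcal Q$ be a basic partition. If at least three parts of $\mathcal Q$ meet $R$, then all do. Moreover, every $Q\in\mathcal Q$ then satisfies*
$$Q_{\mathcal P}=\{P:r_P\in Q\},\qquad Q\subseteq\bigcup_{P:\,r_P\in Q}P^+.\tag{3}$$

*Proof.* Call a part of $\mathcal Q$ *marked* if it meets $R$. Marked parts satisfy (3) by Lemmas 8 and 7. In particular, each $P\in\mathcal P$ has odd intersection with exactly one marked part. Suppose that some $Q_0\in\mathcal Q$ is unmarked.

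If $G/\mathcal Q$ is a BoB, pick $P\in(Q_0)_{\mathcal P}$. The tight set $P_{\mathcal Q}$ contains $Q_0$ and one marked part, and it omits at least two marked parts. So it is nontrivial, a contradiction.

If $G/\mathcal Q$ is a cycle, enumerate it as $Q_0,Q_1,\dots$, choosing the unmarked part $Q_0$ so that $Q_1$ is marked. Let $Q_j$ be the next marked part. One of $Q_0\cup\dots\cup Q_j$ and $Q_1\cup\dots\cup Q_j$ is tight; call it $Y$. It contains exactly two marked parts and misses a third. By Lemma 8, $Y_{\mathcal P}$ is the disjoint union of the tight sets $(Q_1)_{\mathcal P}$ and $(Q_j)_{\mathcal P}$. So $Y_{\mathcal P}$ is even, contradicting Lemma 3. ∎

A partition *separates* three vertices if they lie in three different parts.

**Lemma 10.** *Let $\mathcal C$ be a maximal family of nested tight cuts. Any three distinct vertices $a,b,c$ of $G$ are separated by exactly one torso of $\mathcal C$.*

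*Proof.* Put $\mathcal N=\{X:\partial X\in\mathcal C\}$. By maximality, $\mathcal N$ contains every tight set that is nested with all its members. In particular it contains all singletons.

Call $X\in\mathcal N$ *small* if it contains at most one of $a,b,c$. Each member of $\mathcal N$ is small or has a small complement. Two small sets cannot cover $V$, so they are disjoint or comparable.

The small sets containing a given vertex thus form a nonempty chain. Its union $U$ contains at most one of $a,b,c$ and is tight by Lemma 2(b). It is also nested with every member of $\mathcal N$: a failure of nestedness is witnessed by four vertices, and on any four vertices $U$ agrees with a member of the chain. So $U$ is small.

Hence the maximal small sets form a tight partition $\mathcal S$ that separates $a,b,c$, and every small set lies in a part. As $V$ is even, $\mathcal S$ has at least four parts. A tight union of parts is nested with every small set, so it belongs to $\mathcal N$. Either it or its complement is then small, and is therefore a single part. By Lemma 3, $\mathcal S$ is a torso.

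Let $\mathcal S'$ be any torso of $\mathcal C$ separating $a,b,c$. Its parts are small, so it refines $\mathcal S$. Each part of $\mathcal S$ is thus a tight union of parts of $\mathcal S'$ that omits at least three of them. Since $G/\mathcal S'$ is a BoB, it is a single part. So $\mathcal S'=\mathcal S$. ∎

## 4. Torsoids come from rigid partitions

This section translates between rigid partitions and the axioms (T1)–(T7).

Let $\mathcal P$ be rigid. Put $\varepsilon_{PQ}=F_{PQ}\cup F_{QP}$ for distinct parts $P,Q$. By Lemma 6, $\varepsilon_{PQ}=P^+\cap Q^+$. Define $\mathcal T_{\mathcal P}=(H,\varepsilon)$, where $H$ is $G/\mathcal P$ with each vertex $P$ renamed $P^-$, and $\varepsilon(P^-Q^-)=\varepsilon_{PQ}$.

**Proposition 11.** *$\mathcal T_{\mathcal P}$ is a torsoid. If two rigid partitions $\mathcal P,\mathcal Q$ have a common frame, then $\mathcal T_{\mathcal P}=\mathcal T_{\mathcal Q}$.*

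*Proof.* We first record three facts. By Lemma 8, any choice of one vertex from each core is a frame, so
$$\text{no tight set meets exactly two cores.}\tag{4}$$
For any frame $R$, Lemmas 8 and 7 show that
$$P^+\text{ is the largest tight set }X\text{ with }X\cap R=\{r_P\}.\tag{5}$$
Finally, for distinct parts $P,Q$,
$$[P^-,\varepsilon_{PQ}\cup Q^-]=[P,Q].\tag{6}$$
To see this, note that flaps of $Q$ towards parts other than $P$ have no neighbours in $P$. So by (2),
$$[P^-,\varepsilon_{PQ}\cup Q^-]=[P^-,F_{PQ}\cup Q]\le[F_{PQ},Q]+[P^-,Q]\le[P,Q].$$
Summing over $Q\neq P$ gives $d(P^-)=1$ on the left and $d(P)=1$ on the right, so equality holds.

By (6), the matching that $H$ inherits from $G$ is that of $G/\mathcal P$, which gives (T1). Axioms (T2)–(T4) and (T6) follow from Lemma 6 and the construction.

For (T5), let $v=P^-$ and $w=Q^-$ be adjacent. The required edge exists by (6). For each $Q'\ne P,Q$, the tight set $P\cup F_{QP}$ meets the tight set $Q'\cup F_{PQ'}$ in the even set $F_{PQ'}$. Deleting all these even sets leaves $v\cup\varepsilon(vw)$, which is tight by Lemma 2(d,e). So $\varepsilon(vw)$ is passable for $v$, and likewise for $w$. Conversely, let $S\subseteq v\cup\varepsilon(vw)\cup w$ be passable for both. Applying (4) to $v\cup S$ and $w\cup S$ shows that $S$ misses $w$ and $v$. So $S\subseteq\varepsilon(vw)$.

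If (T7) failed, one of $u\cup X_1\cup X_2$ and $X_2\cup X_3\cup w$ would meet exactly two cores, contrary to (4).

By (5), a frame determines the sets $P^+$. These determine the cores and the sets $\varepsilon_{PQ}=P^+\cap Q^+$, and then (6) determines the edges of $H$. ∎

**Proposition 12.** *Every torsoid $(H,\varepsilon)$ equals $\mathcal T_{\mathcal P}$ for some rigid $\mathcal P$. Moreover, the sets $v\cup\varepsilon(vw)\cup w$ with $vw\in E(H)$ are connected in $G$, and every edge of $G$ lies inside one of them.*

*Proof.* The tight sets $v\cup\varepsilon(vw)$ and $\varepsilon(vw)\cup w$ have the even intersection $\varepsilon(vw)$. By Lemma 2(d), all edges leaving $\varepsilon(vw)$ end in $v\cup w$. Together with (T5), (T6) and Lemma 2(c), this proves the second sentence. By (1) it also gives $[\varepsilon(vw),v]=[\varepsilon(vw),w]$.

Orient the edges of $H$, cyclically if $H$ is a cycle and arbitrarily otherwise. Put
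$$P_v=v\cup\bigcup_{u\to v}\varepsilon(uv).$$
By Lemma 2(e), these sets form a tight partition $\mathcal P$, and $\varepsilon(uv)$ is a flap of $P_v$ towards $P_u$ whenever $u\to v$. By the first paragraph, $[P_v,P_w]=[v,\varepsilon(vw)\cup w]\ne0$ for $vw\in E(H)$, and no other parts are adjacent. So $G/\mathcal P$ is $H$ with its reference matching, and $\mathcal P$ is basic.

Fix adjacent $v,w$, and let $F$ be the largest flap of $P_v$ towards $P_w$. We know that $\varepsilon(vw)\cap P_v\subseteq F$. It suffices to prove $F\subseteq\varepsilon(vw)$, for then $P_v^-=v$ for all $v$ and $\mathcal T_{\mathcal P}=(H,\varepsilon)$.

Suppose that $F$ meets $\varepsilon(uv)$ for some $u\ne w$. By Lemma 5, $H$ is a cycle, so $u\to v\to w$. The same lemma gives $v\subseteq F$ and shows that
$$X_1=P_v\setminus F,\qquad X_2=F\cap\varepsilon(uv),\qquad X_3=v\cup\varepsilon(vw)$$
are tight sets partitioning $\varepsilon(uv)\cup v\cup\varepsilon(vw)$. Both $u\cup X_1\cup X_2=u\cup\varepsilon(uv)$ and $X_2\cup X_3\cup w=F\cup P_w$ are tight. This contradicts (T7).

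Hence $S=F\cup\varepsilon(vw)$ is contained in $v\cup\varepsilon(vw)$. We check that $S$ is passable for $v$ and $w$.

* The sets $v\cup S=v\cup\varepsilon(vw)$ and $w\setminus S=w$ are tight.
* The set $v\setminus S$ arises from $P_v$ by deleting the disjoint flaps $F$ and $\varepsilon(uv)$, where $u\to v$ and $u\ne w$. It is tight by Lemma 2(e).
* The set $w\cup S$ arises from the tight set $P_w\cup F$ by deleting the sets $\varepsilon(xw)$, where $x\to w$ and $x\ne v$. These are its even intersections with the tight sets $x\cup\varepsilon(xw)$. It is tight by Lemma 2(d,e).

Now (T5) gives $S\subseteq\varepsilon(vw)$. ∎

## 5. Proof of Theorem 1

**Part (a).** Let $\mathcal S$ be a torso. By Lemma 6 it has a rigid refinement $\mathcal Q$, and it clearly cleaves $\mathcal T_{\mathcal Q}$. By Proposition 12, any torsoid that it cleaves has the form $\mathcal T_{\mathcal P}$. Let $R$ and $R'$ be frames of $\mathcal P$ and $\mathcal Q$ respectively.

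Every part of $\mathcal S$ meets $R$, so at least four parts of $\mathcal Q$ do. By Lemma 9, each $P\in\mathcal P$ has odd intersection with exactly one $Q\in\mathcal Q$. Lemma 7, applied to $\mathcal Q$, gives $P\subseteq Q^+$. So $P$ contains at most one vertex of $R'$.

It follows that at least four parts of $\mathcal P$ meet $R'$. By Lemma 9 with the roles exchanged, all do. Thus $R'$ is a transversal of $\mathcal P$, and hence a frame of $\mathcal P$. Proposition 11 gives $\mathcal T_{\mathcal P}=\mathcal T_{\mathcal Q}$.

**Parts (b) and (c).** Write the torsoid as $(H,\varepsilon)=\mathcal T_{\mathcal P}$, identify $H$ with $G/\mathcal P$, and fix a frame $R$ of $\mathcal P$. We claim that
$$\text{a torso cleaves }\mathcal T_{\mathcal P}\iff\text{it separates some three vertices of }R.\tag{7}$$
The forward implication is clear. For the converse, Lemma 9 shows that every part of the torso meets $R$. By (3), the core $P^-$ meets only the part containing $r_P$, and so lies inside it. Thus every part contains a core.

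Let $\mathcal S$ be a torso cleaving $\mathcal T_{\mathcal P}$. By (3), the sets $X_{\mathcal P}$ with $X\in\mathcal S$ form a tight partition of $H$. Also by (3), the only parts of $\mathcal S$ that meet $v\cup\varepsilon(vw)\cup w$ are those containing $v$ or $w$. By the second sentence of Proposition 12, two distinct parts of $\mathcal S$ are therefore adjacent if and only if they contain adjacent vertices of $H$. So $G/\mathcal S$ is obtained from $H$ by contracting the tight sets $X_{\mathcal P}$.

Suppose that $H$ is not a cycle, so that it is a BoB. Each $X_{\mathcal P}$ omits at least three vertices, so it is a singleton. Hence every cleaving torso is isomorphic to $H$ and separates every triple in $R$. By Lemma 10 and (7), there is exactly one such torso. This proves (b).

Suppose that $H$ is a cycle. The sets $X_{\mathcal P}$ are intervals, so $G/\mathcal S$ is a cycle. Being a BoB, it is a $C_4$. List $R$ in cyclic order as $r_0,\dots,r_{n-1}$, and consider the $n-2$ triples
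$$\{r_0,r_i,r_{i+1}\},\qquad 1\le i\le n-2.$$
By Lemma 10 and (7), each triple is separated by exactly one torso, and that torso cleaves $\mathcal T_{\mathcal P}$.

Conversely, a cleaving torso divides $R$ into four intervals. Exactly two of the four boundaries between consecutive intervals do not touch the interval containing $r_0$. So the torso separates exactly two of the triples. Hence there are $(n-2)/2$ cleaving torsos, which proves (c). ∎

## 6. Two further results of Bowler et al.

The following results are steps towards Theorem 1 in [1]. We did not need them, but they now follow quickly.

In [1], a basic partition is called *torsoid-inducing* if its collapse is a BoB other than $C_4$, or if it is cyclic and has no proper cyclic refinement. These are exactly the rigid partitions. One direction is Lemma 6. For the other, Lemma 9 shows that a rigid partition has no proper basic refinement.

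Also, $\mathcal T_{\mathcal P}$ is the *induced torsoid* of [1], which is built from the largest set $S\subseteq P\cup Q$ passable for both $P$ and $Q$. Indeed, $\varepsilon_{PQ}$ is passable for both by (2). For any set $S\subseteq P\cup Q$ passable for both, (4) and (5) give $P\cup S\subseteq P^+$ and $Q\cup S\subseteq Q^+$, so $S\subseteq\varepsilon_{PQ}$.

**Corollary 13** ([1, Section 5]). *Rigid partitions $\mathcal P,\mathcal Q$ satisfy $\mathcal T_{\mathcal P}=\mathcal T_{\mathcal Q}$ if and only if the relation "$P\cap Q$ is odd" is a bijection between them.*

*Proof.* Let $R$ be a frame of $\mathcal P$. If the torsoids agree, then $R$ is a transversal of $\mathcal Q$, and Lemma 8(iii) gives the bijection.

Conversely, suppose the relation is a bijection. By Lemma 7, each $Q$ lies in $P^+$ for its partner $P$. So $R$ is a transversal of $\mathcal Q$, and Proposition 11 applies. ∎

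**Corollary 14** ([1, Section 6]). *Let $(H,\varepsilon)$ be a torsoid. Every tight cut has a side $X$ of one of the following kinds.*

1. *$X\subseteq\varepsilon(e)$ for some edge $e$ of $H$.*
2. *$X\subseteq v\cup\bigcup_w\varepsilon(vw)$ for some vertex $v$ of $H$, and every $X\cap\varepsilon(vw)$ is even.*
3. *$H$ is a cycle with an interval $I$, where $3\le|I|\le|V(H)|-3$. The set $X$ contains every $v\in I$ and every $\varepsilon(vw)$ with $v,w\in I$. The same holds for $\overline X$ and the complementary interval.*

*Proof.* Write the torsoid as $\mathcal T_{\mathcal P}$. If $X_{\mathcal P}$ is nontrivial, then Lemma 7 for $X$ and $\overline X$ gives the third kind.

Otherwise choose the side with $X_{\mathcal P}=\{P\}$, so that $X\subseteq P^+$, and put $v=P^-$. If $X$ is not of the second kind, then $X\cap\varepsilon(vw)$ is odd for some $w=Q^-$. So $X\cup\varepsilon(vw)\cup w$ is tight. It meets no core other than $v$ and $w$, so by (4) it meets only $w$. By (5) it lies in $Q^+$. Hence $X\subseteq P^+\cap Q^+=\varepsilon(vw)$. ∎
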